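\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp growth condition for $(p,q)$-Laplacian systems]{The sharp growth condition for the existence and multiplicity of positive solutions of $(p,q)$-Laplacian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J57, secondary 35B09, 35B33, 35B45, 35J92, 47H10}
\keywords{Global Harnack inequality, fixed point index, $p$-Laplace operator, non-variational system, Brezis--Turner exponent, multiplicity, non-existence}

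\begin{abstract}
We prove existence, localization and multiplicity results for positive solutions of non-variational $(p,q)$-Laplacian systems, for all $p,q>1$ and without assuming that the solution operator leaves a bounded set invariant. The main tool is a nonlinear global Harnack inequality. It allows growth $o(u^{\kappa})$, where $\kappa=p-1+p/\beta$ and $-\beta$ is the degree of the singular homogeneous $p$-harmonic function of a half-space. This condition is sharp: on every $C^{1,\gamma}$ domain and for all $p,q>1$ and $\varepsilon>0$, we construct a cooperative system with growth at most $\varepsilon u^{\kappa}$ that satisfies the remaining hypotheses and has no positive solution. In particular, for $p=q=2$, the Brezis--Turner condition is the threshold for existence, and not only for a priori bounds.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with positive weak solutions of the Dirichlet problem
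\begin{equation}\label{eq:pq}
\begin{cases}
-\Delta_p u=f(x,u,v)&\text{in }\Omega,\\
-\Delta_q v=g(x,u,v)&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and of its analogue with any number of equations. Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded $C^{1,\gamma}$ domain with $0<\gamma<1$, the exponents $p,q>1$ are arbitrary, and $f,g$ are continuous and nonnegative on $\Ob\times\R_+^2$. No variational structure or monotonicity is assumed.

Infante, Maciejewski and Precup \cite{IMP}, building on \cite{Pr12}, treated \eqref{eq:pq} for $p,q>2n/(n+1)$ by means of the fixed point index and the interior weak Harnack inequality. Their existence and three-solution theorems require
\begin{equation}\label{eq:old}
R_1^{1-p}\max_{\Ob\times[0,R_1]\times[0,R_2]}f\le A
\end{equation}
and the corresponding condition on $g$, where $A$ does not exceed the first eigenvalue of $-\Delta_p$. These conditions make a bounded set invariant, and they fail at large levels for superlinear nonlinearities. Fixed point theorems that allow compression or expansion in each component were given in \cite{Pr07,PRL,RL,FPRL}. In the expansive case they are usually combined with a global inequality such as $\min_Du\ge c\max_{\Ob}u$, see for instance \cite{Stan}. This inequality is false for $p$-superharmonic functions when $n\ge2$.

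For superlinear problems with $p=2$, Brezis and Turner \cite{BT} obtained a priori bounds and existence under the growth condition $o(u^{(n+1)/(n-1)})$. Semilinear systems were studied by Quittner and Souplet \cite{QS}. Sirakov \cite{Si} derived bounds of this type for uniformly elliptic operators from Harnack inequalities up to the boundary. For the $p$-Laplacian, a boundary weak Harnack inequality with a small exponent was proved in \cite{DFJ} and applied to slightly superlinear equations in \cite{CT}. The blow-up method \cite{ACM,Ru} addresses higher exponents, but it needs lower bounds of power type that match the upper ones.

In the opposite direction, Souplet \cite{So} showed that a priori bounds can fail above the Brezis--Turner exponent, and del Pino, Musso and Pacard \cite{DMP} found unbounded very weak solutions at that exponent. These results do not decide whether existence can fail.

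Here we determine the exact growth that guarantees existence. Let $-\beta=-\beta(p)<0$ be the degree of the positive homogeneous $p$-harmonic function in a half-space that is singular at the origin and vanishes on the rest of the boundary, and set
\begin{equation}\label{eq:kappa}
\kappa=\kappa(p):=p-1+\frac{p}{\beta}.
\end{equation}
For example, $\kappa(2)=(n+1)/(n-1)$ and $\kappa(n)=2n-1$. This exponent is known from the study of separable singular solutions in cones \cite{PV13}. We prove that, for every compact $D\subset\Omega$, the solution of $-\Delta_pu=h\ge0$ with zero boundary values satisfies
\[
E\,\|u\|_\infty^{\kappa}\le\Big(\min_Du\Big)^{p/\beta}\|h\|_\infty,
\]
where $E=E(p,\Omega,D)>0$ (Theorem \ref{thm:harnack}). As a consequence, the right-hand side of \eqref{eq:old} can be replaced by
\[
\max\big\{A,\ E\,(R_1/r_1)^{p/\beta}\big\}
\]
when one looks for solutions of expansive type, $r_1$ being the level at which $f$ is assumed to be large (Theorems \ref{thm:levels} and \ref{thm:joint}). If the $i$-th nonlinearity alternates $k_i$ times between small and large, we obtain $\prod_ik_i$ solutions with all components positive. Under the growth $o(u^\kappa)$, a positive solution exists as soon as each nonlinearity crosses the first eigenvalue, in either direction (Theorem \ref{thm:eigen}).

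We then show that existence fails under the growth $\varepsilon u^{\kappa}$, for every $\varepsilon>0$, every $\Omega$ and all $p,q$ (Theorem \ref{thm:non}). Thus a bound $f\le\omega(u)$, with $\omega$ nondecreasing, guarantees a positive solution for all superlinear $f$ and sublinear $g$ if and only if
\[
\liminf_{t\to\infty}\omega(t)/t^{\kappa}=0
\]
(Corollary \ref{cor:iff}). To our knowledge, the necessity is new even for $p=q=2$.

\section{Operator equations on products of cones}\label{sec:abstract}

For $i=1,\dots,m$, let $K_i$ be a cone in a Banach space with norm $|\cdot|$. Let $\psi_i\colon K_i\to\R_+$ be continuous, concave and positively homogeneous, with $\psi_i(w)\le|w|$, and suppose that $\psi_i(\phi_i)=|\phi_i|=1$ for some $\phi_i\in K_i$. We do not assume that $\psi_i$ controls the norm. Given $0<r_i<R_i$, put
\[
\cC_i=\{w\in K_i:|w|\le R_i\},\qquad \cC=\cC_1\times\dots\times\cC_m,
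\]
and let $N\colon\cC\to K_1\times\dots\times K_m$ be continuous with relatively compact range. Instead of $N(\cC)\subset\cC$, we assume in this section that, for every $i$,
\begin{equation}\label{eq:LW}
\psi_i(N_iu)>\frac{r_i}{R_i}|N_iu|\quad\text{whenever }u\in\cC\text{ and }|N_iu|>R_i.
\end{equation}
For $m=1$ this condition is due to Leggett and Williams \cite{LW}. The two theorems below adapt their argument to products, in the spirit of \cite{Pr07,IMP,RL}. We use the standard properties of the fixed point index $\ind_{\cC}$, see \cite{GD}. Closures and boundaries are relative to $\cC$.

Define $\tilde N\colon\cC\to\cC$ by $\tilde N_iu=N_iu/\max\{1,|N_iu|/R_i\}$. By \eqref{eq:LW},
\begin{equation}\label{eq:retr}
\tilde N_iu\ne N_iu\quad\Longrightarrow\quad\psi_i(\tilde N_iu)>r_i.
\end{equation}

\subsection{Nonzero fixed points}

\begin{thm}\label{thm:abs1}
Let $0<\rho_i<r_i$ and
\[
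W=\{u\in\cC:|u_i|<\rho_i\text{ for all }i\},\qquad V=\{u\in\cC:\psi_i(u_i)<r_i\text{ for all }i\}.
\]
Suppose that $N(\overline W)\subset W$ and that for each $u\in\partial V$ there is $j$ with $\psi_j(N_ju)>r_j$. Then $N$ has a fixed point in $W$ and another one in $V\setminus\overline W$.
\end{thm}

\begin{proof}
We have $\overline W\subset V$, and the linear homotopy to $0$ gives $\ind_{\cC}(\tilde N,W)=1$. Put $z=(R_1\phi_1,\dots,R_m\phi_m)\notin\overline V$. Suppose that $u=\theta\tilde Nu+(1-\theta)z$ for some $u\in\partial V$ and $\theta\in[0,1]$. The hypothesis, \eqref{eq:retr} and concavity give $\psi_j(u_j)>r_j$ for some $j$, which is impossible in $\overline V$. Hence $\ind_{\cC}(\tilde N,V)=0$ and $\ind_{\cC}(\tilde N,V\setminus\overline W)=-1$. By \eqref{eq:retr}, the fixed points of $\tilde N$ in $V$ are fixed points of $N$.
\end{proof}

\subsection{Fixed points with all components nonzero}

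\begin{thm}\label{thm:abs2}
Let $I\subset\{1,\dots,m\}$, let $0<\rho_i<r_i$ for $i\in I$, and let $U=\prod_iU_i$, where
\[
U_i=\begin{cases}\{w\in\cC_i:|w|>\rho_i,\ \psi_i(w)<r_i\},&i\in I,\\
\{w\in\cC_i:\psi_i(w)>r_i\},&i\notin I.\end{cases}
\]
Suppose that, for $u\in\overline U$,
\begin{enumerate}
\item[(a)] $\psi_i(N_iu)>r_i$ if $\psi_i(u_i)=r_i$;
\item[(b)] $|N_iu|<\rho_i$ if $i\in I$ and $|u_i|=\rho_i$;
\item[(c)] $|N_iu|\le R_i$ if $i\notin I$.
\end{enumerate}
Then $N$ has a fixed point in $U$.
\end{thm}

\begin{proof}
By \eqref{eq:retr} and (c), the map $\tilde N$ satisfies (a) and (b), and its fixed points in $U$ are fixed points of $N$. Let $r_i'=(r_i+R_i)/2$ and define $T_iu=\tau_i(\psi_i(u_i))\phi_i$, where
\[
\tau_i(t)=r_i'\min\Big\{1,\frac{(t-\rho_i)^+}{r_i-\rho_i}\Big\}\quad(i\in I),\qquad \tau_i(t)=r_i'\quad(i\notin I).
\]
Then $T$ satisfies (a) and (b), and hence so does every convex combination of $T$ and $\tilde N$. None of these maps has a fixed point on $\partial U$, so $\ind_{\cC}(\tilde N,U)=\ind_{\cC}(T,U)$.

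The range of $T$ lies in the box $\prod_i[0,R_i]\phi_i$. By the contraction property, the last index is that of the map $t\mapsto(\tau_i(t_i))_i$ on $\prod_{i\in I}(\rho_i,r_i)\times\prod_{i\notin I}(r_i,R_i]$. On this set the map is affine and has exactly one fixed point, which is interior to the box. Its derivative is diagonal, with entries greater than $1$ for $i\in I$ and equal to $0$ otherwise. The index is therefore $(-1)^{\#I}\neq0$.
\end{proof}

\section{Applications to quasilinear systems}

From now on $|u|$ denotes the supremum norm of a function $u$, and $c,C$ denote positive constants that may change from line to line. Solutions are bounded weak solutions. A solution is \emph{positive} if all its components are positive in $\Omega$.

\subsection{A global Harnack inequality}

Fix $p>1$. For $h\in L^\infty(\Omega)$, let $S_ph\in W^{1,p}_0(\Omega)$ be the solution of $-\Delta_pu=h$. Besides the weak comparison principle and the strong maximum principle, we use three known facts.

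\smallskip
\noindent(F1) The operator $S_p\colon L^\infty(\Omega)\to C^1(\Ob)$ is completely continuous, isotone and positively homogeneous of degree $1/(p-1)$; see \cite{Li,To}.

\smallskip
\noindent(F2) There are $C,\alpha>0$, depending only on $p$ and $\Omega$, with the following property. If $u=S_ph$, $x_0\in\Ob$, and $0\le u\le M$, $0\le h\le M^{p-1}\ell^{-p}$ in $\Omega\cap B(x_0,\ell)$, then
\[
|u(x)-u(x_0)|\le CM(|x-x_0|/\ell)^\alpha\quad\text{for }x\in\Ob\cap B(x_0,\ell).
\]
This is the H\"older estimate up to the boundary (\cite[Chapter 4]{LU}, \cite{Tr}), applied to $u(x_0+\ell\,\cdot)/M$. The constants are uniform because the exterior density condition for $\Omega$ holds at all scales. In particular, if also $u(x_0)\ge\theta M>0$, then
\begin{equation}\label{eq:ball}
B(x_0,c\ell)\subset\Omega\quad\text{and}\quad u\ge u(x_0)/2\ \text{ in }B(x_0,c\ell),\qquad c=c(\theta,p,\Omega).
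\end{equation}

\smallskip
\noindent(F3) There is a unique $\beta=\beta(p)>0$ for which there exists a positive $p$-harmonic function $P$ in $\{x_n>0\}$ that is homogeneous of degree $-\beta$ and vanishes continuously on $\{x_n=0\}\setminus\{0\}$. See Porretta and V\'eron \cite{PV09}, who extend the work of Tolksdorf \cite{To}. One has $\beta(2)=n-1$ and $\beta(n)=1$; further estimates are in \cite{BGV}.

\smallskip
We extend $P$ as an odd function of $x_n$ and normalize it so that its maximum on the unit sphere is $1$. Then $P$ is $p$-harmonic in $\R^n\setminus\{0\}$. Its gradient does not vanish, by the relation $x\cdot\nabla P=-\beta P$ and Hopf's lemma. Hence $P$ is smooth, and $|P(x)|\le C|x_n||x|^{-\beta-1}$. With $\kappa$ as in \eqref{eq:kappa}, we write
\[
\nu:=\beta(p-1)+p=\beta\kappa.
\]

By a \emph{supersolution} we mean a nonnegative $u\in C^1(\Ob)$ with $-\Delta_pu\ge0$ weakly in $\Omega$.

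\begin{lem}\label{lem:chain}
Let $u$ be a supersolution.

\emph{(i)} If $B(y,R)\subset\Omega$ and $0<\ell\le R$, then
\[
u(x)\ge\min\{1,\beta\}\Big(\frac\ell R\Big)^\beta\Big(1-\frac{|x-y|}R\Big)\inf_{B(y,\ell)}u\quad\text{for }x\in B(y,R).
\]

\emph{(ii)} If $B(y,\ell)$ and $B(z,2\ell')$ lie in $\Omega$ and $\min\{\ell,\ell'\}\ge\theta\max\{\ell,\ell',|y-z|\}$, then
\[
\inf_{B(z,\ell')}u\ge c(\theta,p,\Omega)\inf_{B(y,\ell)}u.
\]
\end{lem}

\begin{proof}
The function $|x|^{-\beta}$ touches $P$ from above along a ray. Thus $\Delta_p|x|^{-\beta}\ge0$ on that ray, and by symmetry in all of $\R^n\setminus\{0\}$. To obtain (i), compare $u$ in the annulus $\ell<|x-y|<R$ with
\[
\ell^\beta\big(|x-y|^{-\beta}-R^{-\beta}\big)\inf_{B(y,\ell)}u,
\]
and use $t^{-\beta}-R^{-\beta}\ge\beta R^{-\beta-1}(R-t)$. In (ii), since $\Omega$ is a Lipschitz domain, $y$ and $z$ are joined by a curve of length at most $C\ell$ that stays at distance at least $c\ell$ from $\partial\Omega$. A bounded number of applications of (i) along this curve gives the assertion.
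\end{proof}

To keep the exact exponent $\beta$ near a curved boundary, we perturb $P$. Put $\delta=\frac12\min\{\gamma,\beta\}$.

\begin{lem}\label{lem:barrier}
There exist $c_1,r_0>0$ and a smooth positive function $Y$ on the cone $\Gamma=\{x\ne0:x_n\ge-c_1|x|\}$, homogeneous of degree $\delta-\beta$, such that $W_\pm=P\pm Y$ satisfy
\[
-\Delta_pW_+\ge c|x|^{\delta-\nu},\qquad-\Delta_pW_-\le0\qquad\text{for }x\in\Gamma,\ |x|\le r_0.
\]
\end{lem}

\begin{proof}
Let $L=\operatorname{div}(\mathcal A\nabla\,\cdot)$ be the linearization of $\Delta_p$ at $P$, so that
\[
\mathcal A=|\nabla P|^{p-2}\mathrm{Id}+(p-2)|\nabla P|^{p-4}\nabla P\otimes\nabla P.
\]
The matrix $\mathcal A$ is positive definite and $LP=(p-1)\Delta_pP=0$. Put $\eta=\delta/\beta\in(0,1)$, $Z=P+\varepsilon|x|^{-\beta}$ and $Y=Z^{1-\eta}$. Where $Z>0$,
\[
LY=(1-\eta)Z^{-1-\eta}\big(\varepsilon Z\,L|x|^{-\beta}-\eta\,\mathcal A\nabla Z\cdot\nabla Z\big).
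\]
As $\varepsilon\to0$, the last factor tends to $-\eta(p-1)|\nabla P|^p<0$ uniformly on the unit sphere. Fix $\varepsilon>0$ so that this factor is negative there, and then $c_1$ so that $Z>0$ in $\Gamma$. For $x=r\xi\in\Gamma$ with $|\xi|=1$, homogeneity and Taylor's formula give, uniformly in $\xi$ as $r\to0$,
\[
\Delta_pW_\pm(x)=r^{-\nu}\Delta_p(P\pm r^\delta Y)(\xi)=r^{-\nu}\big(\pm r^\delta LY(\xi)+O(r^{2\delta})\big).
\]
Since $LY(\xi)\le-c$, the lemma follows.
\end{proof}

After decreasing $r_0$, there is $C_0$ with the following property. If any point of $\partial\Omega$ is taken as the origin and its inner normal as $e_n$, then, writing $x=(x',x_n)$,
\begin{equation}\label{eq:geom}
\{x_n>C_0|x'|^{1+\gamma}\}\cap B(0,r_0)\ \subset\ \Omega\cap B(0,r_0)\ \subset\ \{x_n>-C_0|x'|^{1+\gamma}\}.
\end{equation}
Moreover, the bound on $P$ shows that
\begin{equation}\label{eq:Wminus}
x_n\ge c_2|x|^{1+\delta}\quad\text{whenever }x\in\Gamma\text{ and }W_-(x)\ge0.
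\end{equation}
Since $\delta<\gamma$, we may take $r_0$ so small that $C_0r_0^\gamma\le\min\{c_1,1/2\}$, $C_0r_0^{\gamma-\delta}<c_2$, and
\begin{equation}\label{eq:Wplus}
W_+(x)\ge0\quad\text{whenever }0<|x|\le r_0\text{ and }x_n\ge-C_0|x'|^{1+\gamma}.
\end{equation}

\begin{prop}\label{prop:growth}
For each nonempty compact set $D\subset\Omega$ there is $c>0$ such that
\[
\min_Du\ge c\,\ell^\beta\inf_{B(y,\ell)}u
\]
for every supersolution $u$ and every ball $B(y,\ell)\subset\Omega$.
\end{prop}

\begin{proof}
Let $d=\dist(y,\partial\Omega)$. By Lemma \ref{lem:chain}(i), $\inf_{B(y,d/2)}u\ge c(\ell/d)^\beta\inf_{B(y,\ell)}u$. It thus suffices to assume $u\ge1$ in $B(y,d/2)$ and to prove $\min_Du\ge cd^\beta$. When $d$ is bounded away from zero, this follows from Lemma \ref{lem:chain}(ii) and a finite covering of $D$. So let $d$ be small. We take a boundary point nearest to $y$ as the origin, so that $y=de_n$.

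Put $\tau=C_0(4d)^{1+\gamma}$. We may assume that $4d<r_0$ and $2\tau\le c_2d^{1+\delta}\le d$. Let $|x|=d$ and $x_n\ge2\tau$, and put $z=(x',\tau+d)$. By \eqref{eq:geom}, $B(z,d)\subset\Omega$. Lemma \ref{lem:chain}(ii) gives $u\ge c$ in $B(z,d/2)$, and then Lemma \ref{lem:chain}(i) gives
\begin{equation}\label{eq:inner}
u(x)\ge c\,\frac{x_n-\tau}{d}\ge c\,\frac{x_n}{2d}\ge c_3d^\beta P(x).
\end{equation}

Consider the open set
\[
O=\{x:d<|x|<r_0,\ x_n>0,\ W_-(x)>r_0^{-\beta}\}.
\]
Since $W_-<P\le|x|^{-\beta}$, its closure does not meet the sphere $|x|=r_0$. By \eqref{eq:geom} and \eqref{eq:Wminus}, $\overline O\subset\Omega\cap\{x_n>0\}$. At a point of $\partial O$, either $W_-=r_0^{-\beta}$, or $|x|=d$ and $x_n\ge2\tau$. By \eqref{eq:inner} and comparison,
\[
u\ge c_3d^\beta\big(W_--r_0^{-\beta}\big)\quad\text{in }O.
\]
Choose $r_*<r_0/2$, independently of $y$, such that $W_-\ge2r_0^{-\beta}$ in $B(r_*e_n,r_*/2)$. For $d<r_*/2$ this ball lies in $O$, so $u\ge cd^\beta$ in it. Lemma \ref{lem:chain}(ii) transfers this bound to $D$.
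\end{proof}

\begin{thm}\label{thm:harnack}
For each nonempty compact set $D\subset\Omega$ there is $E=E(p,\Omega,D)>0$ such that, if $0\le h\in L^\infty(\Omega)$ and $u=S_ph$, then
\begin{equation}\label{eq:harnack}
E\,|u|^{\kappa}\le\Big(\min_Du\Big)^{p/\beta}|h|.
\end{equation}
\end{thm}

\begin{proof}
We may assume $h\neq0$. Put $M=|u|$ and $\ell=(M^{p-1}/|h|)^{1/p}$. By \eqref{eq:ball}, applied at a maximum point, $u\ge M/2$ in a ball of radius $c\ell$ contained in $\Omega$. Proposition \ref{prop:growth} gives $\min_Du\ge cM\ell^\beta=cM^{\nu/p}|h|^{-\beta/p}$. Raising this to the power $p/\beta$ yields \eqref{eq:harnack}.
\end{proof}

\subsection{Existence and multiplicity results}

We consider the system
\begin{equation}\label{eq:sys}
-\Delta_{p_i}u_i=f_i(x,u_1,\dots,u_m)\ \text{ in }\Omega,\qquad u_i=0\ \text{ on }\partial\Omega\qquad(i=1,\dots,m),
\end{equation}
where $p_i>1$ and $f_i\colon\Ob\times\R_+^m\to\R_+$ is continuous. Write $\beta_i=\beta(p_i)$ and $\kappa_i=\kappa(p_i)$, and fix compact sets $D_i\subset\Omega$ of positive measure. We apply Section \ref{sec:abstract} with
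\[
K_i=\{w\in C(\Ob):w\ge0\},\quad\psi_i(w)=\min_{D_i}w,\quad\phi_i\equiv1,\quad N_iu=S_{p_i}f_i(\cdot,u).
\]
The relevant constants are
\[
A_i=|S_{p_i}1|^{1-p_i},\qquad B_i=\psi_i(S_{p_i}\chi_{D_i})^{1-p_i},\qquad E_i=E(p_i,\Omega,D_i),
\]
where $\chi_{D_i}$ is the characteristic function of $D_i$. For $R=(R_1,\dots,R_m)$ we put
\[
Q_R=\prod_j[0,R_j],\qquad F_i(R)=\max_{\Ob\times Q_R}f_i.
\]
The condition that replaces \eqref{eq:old} is
\begin{equation}\label{eq:new}
r_i<R_i,\qquad\frac{F_i(R)}{R_i^{p_i-1}}\le\max\Big\{A_i,\ E_i\Big(\frac{R_i}{r_i}\Big)^{p_i/\beta_i}\Big\}.
\end{equation}

\begin{lem}\label{lem:est}
Let $h\in K_i$, $w=S_{p_i}h$ and $s>0$.
\begin{enumerate}
\item[(i)] If $|h|\le A_is^{p_i-1}$, then $|w|\le s$. The same holds with strict inequalities.
\item[(ii)] If $h>B_is^{p_i-1}$ on $D_i$, then $\psi_i(w)>s$.
\item[(iii)] If $|h|\le R_i^{p_i-1}\max\{A_i,E_i(R_i/r_i)^{p_i/\beta_i}\}$ and $|w|>R_i$, then $\psi_i(w)>(r_i/R_i)|w|$.
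\end{enumerate}
In particular, \eqref{eq:new} implies \eqref{eq:LW}.
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from (F1) and $\psi_i(h)\chi_{D_i}\le h\le|h|$. In (iii), part (i) shows that the maximum equals its second entry. By Theorem \ref{thm:harnack},
\[
\Big(\frac{\psi_i(w)}{|w|}\Big)^{p_i/\beta_i}\ge\frac{E_i|w|^{p_i-1}}{|h|}>\frac{E_iR_i^{p_i-1}}{|h|}\ge\Big(\frac{r_i}{R_i}\Big)^{p_i/\beta_i}.\qedhere
\]
\end{proof}

Fix $R$ and, for each $i$, numbers $0<s_{i,0}<\dots<s_{i,k_i}\le s_{i,k_i+1}:=R_i$ with $k_i\ge1$. We call $s_{i,j}$, $0\le j\le k_i$, an \emph{upper level} if
\[
f_i(x,t)<A_is_{i,j}^{p_i-1}\quad\text{for }x\in\Ob,\ t\in Q_R,\ t_i\le s_{i,j},
\]
where equality is allowed when $j=k_i$. We call it a \emph{lower level} if
\[
f_i(x,t)>B_is_{i,j}^{p_i-1}\quad\text{for }x\in D_i,\ t\in Q_R,\ s_{i,j}\le t_i\le s_{i,j+1}.
\]

\begin{thm}\label{thm:levels}
Suppose that, for each $i$, the numbers $s_{i,0},\dots,s_{i,k_i}$ are alternately upper and lower levels, starting with either type. If $s_{i,k_i}$ is a lower level, suppose also that \eqref{eq:new} holds with $r_i=s_{i,k_i}$. Then \eqref{eq:sys} has at least $k_1k_2\cdots k_m$ positive solutions.

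More precisely, for each choice of $j_i\in\{1,\dots,k_i\}$ there is a solution such that, for every $i$ and with $j=j_i$,
\begin{equation}\label{eq:cells}
\begin{aligned}
&\psi_i(u_i)>s_{i,j-1},\quad|u_i|\le s_{i,j}&&\text{if $s_{i,j}$ is an upper level},\\
&\psi_i(u_i)<s_{i,j},\quad s_{i,j-1}<|u_i|\le s_{i,j+1}&&\text{if $s_{i,j}$ is a lower level}.
\end{aligned}
\end{equation}
\end{thm}

\begin{proof}
Let $I$ be the set of those $i$ for which $s_{i,j_i}$ is a lower level. We apply Theorem \ref{thm:abs2} with $(s_{i,j_i-1},s_{i,j_i},s_{i,j_i+1})$ in place of $(\rho_i,r_i,R_i)$ for $i\in I$, and with $(s_{i,j_i-1},s_{i,j_i})$ in place of $(r_i,R_i)$ for $i\notin I$. Condition (a) follows from Lemma \ref{lem:est}(ii), and (b) and (c) follow from Lemma \ref{lem:est}(i). If $i\in I$ and $j_i=k_i$, then \eqref{eq:LW} follows from \eqref{eq:new}. Otherwise the outer radius is an upper level and \eqref{eq:LW} is vacuous.

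We obtain a solution satisfying \eqref{eq:cells}. Its components are nonzero, hence positive by the strong maximum principle. Since $\psi_i(w)\le|w|$, the conditions \eqref{eq:cells} for different values of $j$ exclude each other. So the solutions are distinct.
\end{proof}

In the next result the nonlinearities need to be small only when all the components are small, and one component may drive the equation of another.

\begin{thm}\label{thm:joint}
Let $0<\rho_i<r_i<R_i$. Suppose that, for each $i$, condition \eqref{eq:new} holds, $F_i(\rho)<A_i\rho_i^{p_i-1}$, and there is $j$ such that $D_j\subset D_i$ and
\[
f_j(x,t)>B_jr_j^{p_j-1}\quad\text{for }x\in D_j,\ t\in Q_R,\ t_i\ge r_i.
\]
Then \eqref{eq:sys} has a nonnegative solution, possibly zero, with $|u_i|<\rho_i$ for all $i$. It has a second nonnegative solution with $|u_i|\le R_i$ and $\psi_i(u_i)<r_i$ for all $i$, and $|u_i|>\rho_i$ for some $i$.
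\end{thm}

\begin{proof}
We use Theorem \ref{thm:abs1}. Lemma \ref{lem:est} gives \eqref{eq:LW} and $N(\overline W)\subset W$. If $u\in\partial V$, then $u_i\ge r_i$ on $D_i$ for some $i$. Lemma \ref{lem:est}(ii) then gives $\psi_j(N_ju)>r_j$ for the corresponding $j$.
\end{proof}

\begin{rem}
The seminorms $\|\cdot\|_i$ of \cite{IMP} satisfy $\|w\|_i\le\psi_i(w)$ for supersolutions, so $B_i$ does not exceed the constant $\|S_{p_i}\chi_{D_i}\|_i^{1-p_i}$ used there. Also, under the lower condition of \cite{IMP}, a solution with values in $Q_R$ and $\psi_i(u_i)\ge r_i$ satisfies $\|u_i\|_i>r_i$. Hence \cite[Theorem 3.4]{IMP} is contained in the case $k_i=1$, $s_{i,0}=r_i$, $s_{i,1}=R_i$ of Theorem \ref{thm:levels}. This case and Theorem \ref{thm:joint}, with $j=i$, give the three solutions of \cite[Theorem 3.8]{IMP}.
\end{rem}

\begin{rem}
Consider one equation, and let $B^*$ be the infimum of $B_1$ over all choices of $D_1$. This constant cannot be lowered. Indeed, let $0<b<B^*$, and let $f=f(u)$ be continuous and nondecreasing, equal to $0$ on $[0,1-\varepsilon]$ and to $b$ on $[1,\infty)$. A positive solution satisfies $u\le b^{1/(p-1)}S_p\chi_D$ with $D=\{u\ge1-\varepsilon\}$. Taking minima over $D$ gives $(1-\varepsilon)^{p-1}\le b/B^*$, which is false for small $\varepsilon$.
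\end{rem}

For conditions at zero and at infinity, $A_i$ and $B_i$ can both be replaced by the first Dirichlet eigenvalue $\lambda_i$ of $-\Delta_{p_i}$. We call $f_i$ \emph{sublinear} if
\[
\liminf_{t_i\to0^+}\frac{f_i(x,t)}{t_i^{p_i-1}}>\lambda_i\quad\text{and}\quad f_i(x,t)\le\mu t_i^{p_i-1}+C\ \text{ for some }\mu\in(0,\lambda_i),
\]
and \emph{superlinear} if
\[
\limsup_{t_i\to0^+}\frac{f_i(x,t)}{t_i^{p_i-1}}<\lambda_i\quad\text{and}\quad f_i(x,t)\ge\mu t_i^{p_i-1}-C\ \text{ for some }\mu>\lambda_i.
\]
The conditions on the left are to hold uniformly on each set $\Ob\times Q_R$, and those on the right on all of $\Ob\times\R^m_+$. By \cite[Theorem 3.11]{IMP}, there is no positive solution if $f_i/t_i^{p_i-1}$ stays strictly on one side of $\lambda_i$.

In the rest of the paper we use the cut-off function $\sigma(t)=\min\{1,(2t-1)^+\}$. It vanishes for $t\le1/2$ and equals $1$ for $t\ge1$.

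\begin{thm}\label{thm:eigen}
Suppose that each $f_i$ is either sublinear or superlinear, and that there is a sequence $(R^l)$ in $(0,\infty)^m$ such that
\begin{equation}\label{eq:G}
R_i^l\to\infty\quad\text{and}\quad F_i(R^l)/(R_i^l)^{\kappa_i}\to0\qquad(i=1,\dots,m).
\end{equation}
Then \eqref{eq:sys} has a positive solution.
\end{thm}

\begin{proof}
\emph{Step 1: two bounds.} Given $\mu>\lambda_i$, choose $0\le\varphi\in C_c^\infty(\Omega)$ with $\int|\nabla\varphi|^{p_i}<\mu\int\varphi^{p_i}$. If $w=S_{p_i}h$ is positive in $\Omega$, Picone's inequality \cite{AH} states that $\int h\varphi^{p_i}w^{1-p_i}\le\int|\nabla\varphi|^{p_i}$. Therefore
\begin{equation}\label{eq:picone}
h\ge\mu w^{p_i-1}\ \text{ cannot hold on all of }\operatorname{supp}\varphi.
\end{equation}
If $f_i$ is superlinear, choose $\mu>\lambda_i$ and $T_i\ge1$ such that $f_i\ge\mu t_i^{p_i-1}$ for $t_i\ge T_i$. Put $D_i=\operatorname{supp}\varphi$ and $r_i=2T_i$.

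If $f_i$ is sublinear, with constants $\mu$ and $C$, take any $D_i$. There is $T_i$ such that
\begin{equation}\label{eq:sub}
w=S_{p_i}h,\quad0\le h\le\mu w^{p_i-1}+C+1\quad\Longrightarrow\quad|w|\le T_i.
\end{equation}
Indeed, since $\mu<\lambda_i$, testing with $w$ bounds $w$ in $W_0^{1,p_i}(\Omega)$, and hence bounds $\psi_i(w)$. Theorem \ref{thm:harnack} then gives $|w|^{\kappa_i}\le C'(|w|^{p_i-1}+1)$, and $\kappa_i>p_i-1$.

\emph{Step 2: a modified problem.} For $0<\varepsilon<1$, define $N_i^\varepsilon u=S_{p_i}h_i(u)$, where
\[
h_i(u)=\begin{cases}
\sigma(u_i/\varepsilon)f_i(\cdot,u)+2B_ir_i^{p_i-1}\sigma(\psi_i(u_i)/r_i)&\text{if $f_i$ is superlinear},\\
f_i(\cdot,u_1,\dots,\min\{u_i,T_i\},\dots,u_m)+\varepsilon&\text{if $f_i$ is sublinear}.
\end{cases}
\]
Let $I$ be the set of superlinear indices. For $i\in I$ put $\rho_i=\varepsilon/2$. For $i\notin I$ choose $r_i\in(0,1)$ with $B_ir_i^{p_i-1}<\varepsilon$; in this case $h_i$ is bounded independently of $u$ and $\varepsilon$. By \eqref{eq:G}, we can fix $R=R^l$, independently of $\varepsilon$, such that $R_i>r_i$ and, for $u\in\cC$,
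\[
|h_i(u)|\le E_iR_i^{\kappa_i}r_i^{-p_i/\beta_i}\quad(i\in I),\qquad|h_i(u)|\le A_iR_i^{p_i-1}\quad(i\notin I).
\]
Moreover, $h_i(u)>B_ir_i^{p_i-1}$ if $\psi_i(u_i)=r_i$, and $h_i(u)=0$ if $i\in I$ and $|u_i|=\rho_i$. By Lemma \ref{lem:est} and Theorem \ref{thm:abs2}, $N^\varepsilon$ has a fixed point $u^\varepsilon\in\cC$ with positive components.

\emph{Step 3: passage to the limit.} By \eqref{eq:picone}, $\psi_i(u_i^\varepsilon)\le T_i$ for $i\in I$. By \eqref{eq:sub}, $|u_i^\varepsilon|\le T_i$ for $i\notin I$. Thus
\[
h_i(u^\varepsilon)=\sigma(u_i^\varepsilon/\varepsilon)f_i(\cdot,u^\varepsilon)\quad(i\in I),\qquad h_i(u^\varepsilon)=f_i(\cdot,u^\varepsilon)+\varepsilon\quad(i\notin I).
\]
There are $t_*,\eta>0$ such that, for $t\in Q_R$ with $t_i\le t_*$,
\[
f_i\le(\lambda_i-\eta)t_i^{p_i-1}\quad(i\in I),\qquad f_i\ge(\lambda_i+\eta)t_i^{p_i-1}\quad(i\notin I).
\]
It follows that $|u_i^\varepsilon|>t_*$, by testing with $u_i^\varepsilon$ if $i\in I$ and by \eqref{eq:picone} if $i\notin I$. It also follows that $h_i(u^\varepsilon)-f_i(\cdot,u^\varepsilon)\to0$ uniformly as $\varepsilon\to0$. By (F1), along a sequence $u^\varepsilon$ converges to a solution of \eqref{eq:sys} with $|u_i|\ge t_*$ for all $i$. This solution is positive.
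\end{proof}

\begin{rem}\label{rem:cross}
For the system \eqref{eq:pq}, condition \eqref{eq:G} holds if
\[
f\le o(u^{\kappa(p)})+C(1+v^a),\qquad g\le o(v^{\kappa(q)})+C(1+u^b),\qquad ab<\kappa(p)\kappa(q),
\]
with $a,b>0$. One takes $R_2=R_1^\theta$, where $b/\kappa(q)<\theta<\kappa(p)/a$. We do not claim that this condition on the coupling exponents is optimal. For $p=q=2$ and $a\ne b$, a priori bounds are known under a weaker one \cite{QS}.
\end{rem}

\subsection{Non-existence at the critical growth}

We now show that the limit $0$ in \eqref{eq:G} cannot be replaced by any positive number.

\begin{thm}\label{thm:non}
Let $p,q>1$, $\kappa=\kappa(p)$ and $\varepsilon>0$. There exist continuous functions $f,g$ on $\Ob\times\R_+^2$, nondecreasing in $u$ and $v$, such that
\begin{enumerate}
\item[(i)] $0\le f(x,u,v)\le\varepsilon u^\kappa$, and $f(x,u,v)=0$ for $u\le1/\varepsilon$;
\item[(ii)] $f(x,u,v)/u^{p-1}\to\infty$ as $u\to\infty$, uniformly in $x$ and $v$;
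\item[(iii)] $1\le g\le2$;
\item[(iv)] the only nonnegative solution of \eqref{eq:pq} is $(0,S_q1)$.
\end{enumerate}
\end{thm}

As in \cite{So}, we place sources in a cone with vertex on the boundary. They are supported in a sequence of balls, and each one, when fully active, activates the next. This cannot happen for a bounded solution. The second equation switches all of these sources off unless $u$ is large enough to start the chain.

Let $v_0=S_q1$. We take as the origin a point of $\partial\Omega$ that is touched by a ball contained in $\Omega$, and as $e_n$ its inner normal. Lemma \ref{lem:chain}(i), with $q$ in place of $p$, gives $\nabla v_0(0)\ne0$. After decreasing $r_0$, we have $\nabla v_0\ne0$ in the convex set
\[
G=\{x:|x|<r_0,\ x_n>|x|/2\}\subset\Omega.
\]
For $k\ge0$ put $\varrho_k=4^{-k-1}r_0$ and $\cB_k=\overline{B(\varrho_ke_n,\varrho_k/4)}$. These balls are disjoint, and the concentric balls of twice the radius lie in $G$. Let $\zeta_k\colon\R^n\to[0,1]$ be continuous, supported in $\cB_k$ and equal to $1$ in $B(\varrho_ke_n,\varrho_k/8)$.

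We fix $\Lambda$ so large that, for every $k$ and every supersolution $u$,
\begin{equation}\label{eq:next}
-\Delta_pu\ge\Lambda\varrho_k^{-\nu}\zeta_k\quad\Longrightarrow\quad\min_{\cB_{k+1}}u\ge\varrho_{k+1}^{-\beta}.
\end{equation}
This is possible because comparison with the radial solution of the Dirichlet problem in $B(\varrho_ke_n,\varrho_k/8)$ gives $u\ge c\Lambda^{1/(p-1)}\varrho_k^{-\beta}$ in $B(\varrho_ke_n,\varrho_k/16)$. Lemma \ref{lem:chain}(ii) transfers this bound to $\cB_{k+1}$, with a constant independent of $k$.

\begin{lem}\label{lem:upper}
There is a constant $C_1$ with the following property. Let $j\ge1$, $h\in L^\infty(\Omega)$ and $u=S_ph$, and suppose that
\[
0\le h\le|x|^{\delta-\nu}+\Lambda\sum_{k\ge j}\varrho_k^{-\nu}\zeta_k,\qquad\min_{\cB_k}u<\varrho_k^{-\beta}\ \text{ for all }k>j.
\]
Then $u\le C_1|x|^{-\beta}$ in $\Omega$.
\end{lem}

\begin{proof}
All constants below are independent of $j$ and $h$. Note that $h\le C|x|^{-\nu}$. Put $t=2\varrho_j\le r_0/8$ and
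\[
\Theta=\max\Big\{1,\max_{x\in\Ob,\ |x|\le t}|x|^\beta u(x)\Big\},\qquad J=\max_{x\in\Ob,\ |x|\ge r_0/2}u(x).
\]

\emph{Step 1: $u\le J+C\Theta|x|^{-\beta}$ in $\Omega$.} We only need to consider $O=\Omega\cap\{t<|x|<r_0/2\}$, where $h\le|x|^{\delta-\nu}$. For $x\in\overline O$ put $y=x+te_n$. By \eqref{eq:geom}, $x_n\ge-|x|/2$ and $y_n\ge-C_0|y'|^{1+\gamma}$. Hence $|x|/2\le|y|\le2|x|$, $|y|<r_0$ and $y\in\Gamma$. By Lemma \ref{lem:barrier} and \eqref{eq:Wplus}, the function $w(x)=W_+(x+te_n)$ satisfies
\[
0\le w\le C|x|^{-\beta},\qquad-\Delta_pw\ge c|x|^{\delta-\nu}\qquad\text{in }\overline O.
\]
If $|x|=t$, then $y_n\ge t/2$ and $|y|\le2t$, so $w(x)\ge P(y)\ge ct^{-\beta}$. Since $\Theta\ge1$, comparison gives $u\le J+C\Theta w$ in $O$.

\emph{Step 2: $J\le C\Theta$.} Otherwise there is a sequence $u_l$ of functions as in the lemma with $\Theta_l/J_l\to0$. In particular $J_l\to\infty$. The functions $w_l=u_l/J_l$ satisfy
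\[
0\le w_l\le1+o(1)|x|^{-\beta},\qquad0\le-\Delta_pw_l\le o(1)|x|^{-\nu}.
\]
By (F2), a subsequence converges locally uniformly in $\Ob\setminus\{0\}$. By the interior $C^{1,\alpha}$ estimates, the limit is $p$-harmonic in $\Omega$. It takes values in $[0,1]$, vanishes on $\partial\Omega\setminus\{0\}$, and equals $1$ at some point with $|x|\ge r_0/2$. This contradicts the strong maximum principle. We conclude that $u\le C\Theta|x|^{-\beta}$ in $\Omega$.

\emph{Step 3: $\Theta\le C$.} Suppose that $\Theta>1$, and choose $x_0$ with $r=|x_0|\in(0,t]$ and $u(x_0)=\Theta r^{-\beta}$. For $M=C\Theta r^{-\beta}$ with a sufficiently large $C$, we have $u\le M$ and $h\le M^{p-1}(r/2)^{-p}$ in $\Omega\cap B(x_0,r/2)$. By \eqref{eq:ball}, $u\ge\Theta r^{-\beta}/2$ in a ball $B(x_0,cr)\subset\Omega$. Choose $k$ with $r/32<\varrho_k\le r/8$. Then $k>j$, and Lemma \ref{lem:chain}(ii) gives
\[
\varrho_k^{-\beta}>\min_{\cB_k}u\ge c\,\Theta\varrho_k^{-\beta}.
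\]
This bounds $\Theta$.
\end{proof}

Let $\mathcal V$ be the closure in $C^1(\Ob)$ of $\{S_qh:1\le h\le2\}$. It is compact by (F1). Put $v_1=S_q(1+\zeta_0)\in\mathcal V$.

\begin{lem}\label{lem:switch}
There are numbers $\varepsilon_k>0$, $k\ge1$, such that $v_1-v_0\ge\varepsilon_k$ on $\cB_k$ and, for every $v\in\mathcal V$,
\[
\max_{\cB_k}(v-v_0)\ge\varepsilon_k/2\quad\Longrightarrow\quad\min_{\cB_{k+1}}(v-v_0)\ge\varepsilon_{k+1}.
\]
\end{lem}

\begin{proof}
Each $v\in\mathcal V$ satisfies $v\ge v_0$ and $-\Delta_qv\ge-\Delta_qv_0$. If $v=v_0$ at a point of $G$, then $\nabla v=\nabla v_0\ne0$ there. Near that point, $v-v_0$ is therefore a nonnegative weak supersolution of a linear uniformly elliptic equation in divergence form, and it vanishes by the strong maximum principle \cite[Theorem 8.19]{GT}. Since $G$ is connected, either $v\equiv v_0$ in $G$ or $v>v_0$ in $G$.

The second alternative holds for $v_1$, so $\varepsilon_1:=\min_{\cB_1}(v_1-v_0)>0$. Given $\varepsilon_k$, the set $\{v\in\mathcal V:\max_{\cB_k}(v-v_0)\ge\varepsilon_k/2\}$ is compact and contains $v_1$. The continuous functional $\min_{\cB_{k+1}}(v-v_0)$ is positive on this set, and we let $\varepsilon_{k+1}$ be its minimum there.
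\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Put $s'=(\nu-\delta)/\beta\in(p-1,\kappa)$ and fix $s\in(p-1,s')$. Let $b=2C_1\max_{\cB_0}|x|^{-\beta}$. For a number $a\ge1$ to be chosen, define
\begin{align*}
f(x,u,v)&=\big((u-a)^+\big)^s+\Lambda\sum_{k\ge1}\varrho_k^{-\nu}\zeta_k(x)\,\sigma(\varrho_k^\beta u)\,\sigma\Big(\frac{v-v_0(x)}{\varepsilon_k}\Big),\\
g(x,u,v)&=1+\zeta_0(x)\,\sigma(u/b).
\end{align*}
The $k$-th term of the sum vanishes unless $\varrho_k^{-\beta}<2u$, and in that case $\varrho_k^{-\nu}<(2u)^\kappa$. Hence only finitely many terms occur for bounded $u$, and $f$ is continuous. Also, $f$ vanishes for small $u$ and, since the balls are disjoint, $f\le Cu^\kappa$. The monotonicity, (ii) and (iii) are clear. Replacing $f,g$ by $\lambda^{p-1}f(x,u/\lambda,v)$ and $g(x,u/\lambda,v)$ multiplies the first component of each solution by $\lambda$, and gives (i) for large $\lambda$. So it suffices to prove (iv) for large $a$.

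The pair $(0,v_0)$ is the only solution with $u=0$. Suppose that $(u,v)$ is a nonnegative solution with $u\ne0$, and note that $v\in\mathcal V$. Let
\[
\mathcal J=\Big\{j\ge1:\max_{\cB_j}(v-v_0)\ge\varepsilon_j/2\Big\}.
\]
The terms with $k\notin\mathcal J$ do not contribute to $f(\cdot,u,v)$. The constants below depend neither on $a$ nor on $(u,v)$.

\emph{Step 1: if $j\in\mathcal J$, then $\min_{\cB_k}u<\varrho_k^{-\beta}$ for all $k>j$.} By Lemma \ref{lem:switch}, $v-v_0\ge\varepsilon_k$ on $\cB_k$ for all $k>j$. Suppose that $u\ge\varrho_k^{-\beta}$ on $\cB_k$ for one such $k$. Then $-\Delta_pu\ge\Lambda\varrho_k^{-\nu}\zeta_k$, and \eqref{eq:next} gives $u\ge\varrho_{k+1}^{-\beta}$ on $\cB_{k+1}$. By induction $u$ is unbounded, a contradiction.

\emph{Step 2: $\min_{\cB_0}u\le C_2$.} If $\min_{\cB_0}u\ge b$, then $v=v_1$, so $1\in\mathcal J$. Lemma \ref{lem:chain}(ii) and Step 1 then give $\min_{\cB_0}u\le C\min_{\cB_2}u\le C\varrho_2^{-\beta}$.

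\emph{Step 3: $u\le C_3|x|^{-\beta}$.} Let $\Theta=\max_{\Ob}|x|^\beta u$ be attained at $x_0$. We may assume $\Theta\ge1$. Put $r=|x_0|$ and $M=2^\beta\Theta r^{-\beta}=2^\beta u(x_0)$. In $\Omega\cap B(x_0,r/2)$ we have $u\le M$ and
\[
f(\cdot,u,v)\le M^s+Cr^{-\nu}\le M^{p-1}\big(M^{s-p+1}+Cr^{-p}\big).
\]
Thus \eqref{eq:ball} applies with $\ell=c\min\{r,M^{-(s-p+1)/p}\}$. By Step 2 and Proposition \ref{prop:growth},
\[
C_2\ge cM\ell^\beta\ge c\min\big\{\Theta,\ M^{\beta(\kappa-s)/p}\big\}.
\]
Since $s<\kappa$ and $M\ge c\Theta$, this bounds $\Theta$.

\emph{Step 4: $\mathcal J=\emptyset$ if $a$ is large.} By Step 3, for $a^{s'-s}\ge C_3^{s'}$ we have
\[
\big((u-a)^+\big)^s\le a^{s-s'}u^{s'}\le|x|^{\delta-\nu}.
\]
Suppose that $\mathcal J\ne\emptyset$. By Step 1, Lemma \ref{lem:upper} applies with $j=\min\mathcal J$, and gives $u\le b/2$ on $\cB_0$. Then $g(\cdot,u,v)\equiv1$, so $v=v_0$. This means that $\mathcal J=\emptyset$, a contradiction.

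\emph{Step 5: conclusion.} We are left with $-\Delta_pu=((u-a)^+)^s$, and $u\ne0$ forces $|u|>a$. On the other hand, Theorem \ref{thm:harnack} with $D=\cB_0$ and Step 2 give $E|u|^\kappa\le C_2^{p/\beta}|u|^s$. This is impossible if $a^{\kappa-s}\ge C_2^{p/\beta}/E$.
\end{proof}

\begin{cor}\label{cor:iff}
Let $p,q>1$ and let $\omega\colon\R_+\to\R_+$ be nondecreasing. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The system \eqref{eq:pq} has a positive solution whenever $f$ is superlinear, $g$ is sublinear and $f(x,u,v)\le\omega(u)$.
\item[(ii)] $\liminf_{t\to\infty}\omega(t)/t^{\kappa(p)}=0$.
\end{enumerate}
\end{cor}

\begin{proof}
If (ii) holds, then such $f$ and $g$ satisfy \eqref{eq:G}, because $\kappa(q)>q-1$. So Theorem \ref{thm:eigen} gives (i). If (ii) fails, there is $\varepsilon>0$ with $\omega(t)\ge\varepsilon t^{\kappa(p)}$ for $t\ge1/\varepsilon$. The functions of Theorem \ref{thm:non} then show that (i) fails.
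\end{proof}

\begin{rem}
(a) Theorem \ref{thm:non} shows that the exponent $p_i/\beta_i$ in \eqref{eq:new} cannot be increased in Theorem \ref{thm:levels}, whatever the constant $E_i>0$. Consequently, \eqref{eq:harnack} becomes false if $\kappa$ and $p/\beta$ are increased by the same amount.

(b) The inequality $\Delta_p|x|^{-\beta}\ge0$ means that $\beta\ge(n-p)/(p-1)$. For $p<n$ it follows that $\kappa\le n(p-1)/(n-p)$, which is below the critical Sobolev growth. Hence all weak solutions in $W_0^{1,p}(\Omega)\times W_0^{1,q}(\Omega)$ of the system in Theorem \ref{thm:non} are bounded, and (iv) holds in this class too.

(c) Adding equations $-\Delta_{p_i}u_i=1$ extends Theorem \ref{thm:non} to every $m\ge2$. We do not know whether existence can fail at the critical growth for a single equation.
\end{rem}

\subsection{An example}

Let $n=3$, $p=2$ and $q=3$, so that $\kappa(p)=2$ and $\kappa(q)=5$. Let $\varphi_1,\varphi_2$ be continuous functions on $\Ob\times\R_+^2$ with values in a compact subinterval of $(0,\infty)$.

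\begin{prop}
There is $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$, the problem
\[
\begin{cases}
-\Delta u=\varphi_1(x,u,v)\Big(\lambda\sqrt u+\dfrac{u^2}{\log(e+u)}\Big)&\text{in }\Omega,\\[3mm]
-\Delta_3v=\varphi_2(x,u,v)\Big(\lambda v+\dfrac{v^5}{\log(e+v)}\Big)&\text{in }\Omega,\\[2mm]
u=v=0&\text{on }\partial\Omega
\end{cases}
\]
has at least four positive solutions.
\end{prop}

\begin{proof}
Denote the right-hand sides by $f_1,f_2$, and let $D_1=D_2$ be a closed ball in $\Omega$. Choose $\rho>0$ so small that $\rho^{\kappa_i}\sup\varphi_i<A_i\rho^{p_i-1}/2$ for $i=1,2$. Then there is $\lambda_0>0$ such that $\rho$ is an upper level for both equations whenever $\lambda<\lambda_0$.

Fix $\lambda\in(0,\lambda_0)$. The quotient $f_i/t_i^{p_i-1}$ tends to infinity both as $t_i\to0^+$ and as $t_i\to\infty$, uniformly in the remaining variables. Also, $f_i$ is bounded away from zero when $t_i$ is. Hence there are $0<r'<\rho<r$ such that $r'$ and $r$ are lower levels for both equations, for every box $Q_R$ with $R_1,R_2>r$. Finally, $F_i(R)=o(R_i^{\kappa_i})$, so \eqref{eq:new} holds with $r_i=r$ when $R_1,R_2$ are large. Theorem \ref{thm:levels} applies with $k_1=k_2=2$.
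\end{proof}

Only one of these four solutions has both components bounded by $\rho$. The other three lie outside the invariant set determined by this level, and they are obtained through Theorem \ref{thm:harnack}.

\end{document}
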